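\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\Bbbk}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sF}{\mathcal F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\dD}{\dot{\mathfrak D}}
\newcommand{\bT}{\mathbf T}
\newcommand{\vtg}{\vartriangle}
\newcommand{\Snr}{\mathcal S_\vtg(n,r)}
\newcommand{\afgl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
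\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\tu}{\widetilde u}
\newcommand{\te}{\mathtt e}
\newcommand{\tf}{\mathtt f}
\newcommand{\tth}{\mathtt h}
\newcommand{\ttu}{\mathtt u}
\newcommand{\tty}{\mathtt y}
\newcommand{\tz}{\mathtt z}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\vb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qi}[1]{[\![#1]\!]}
\newcommand{\tr}{{}^t\!}
\newcommand{\dimv}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Presenting affine quantum Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Liu presented the classical affine Schur algebra over $\Q$ by infinitely many generators and relations. We give a finite presentation of the affine quantum Schur algebra $\Snr$ over $\Z[v,v^{-1}]$ for all $n\ge2$ and all $r$, and we determine the kernel of the integral map from the modified quantum loop algebra of $\mathfrak{gl}_n$ onto it. When $v$ is not a root of unity, or $v=1$ in characteristic zero, we also obtain a finite presentation of Drinfeld--Jimbo type. It uses $\lfloor r/n\rfloor+1$ additional central generators, and this number is minimal for $r\ge n$.
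\end{abstract}

\sloppy\maketitle

\section{Introduction}

The construction of Beilinson, Lusztig and MacPherson \cite{BLM} exhibits each $q$-Schur algebra as a quotient of quantum $\mathfrak{gl}_n$, and Doty and Giaquinto \cite{DG} found the relations which define this quotient. The affine quantum Schur algebra $\Snr$ of \cite{GV,Gr,Lu} is likewise a quotient of the quantum loop algebra $\mathbf U(\afgl)$. This was proved over $\Q(v)$ in \cite{DDF} and over $\sZ=\Z[v,v^{-1}]$ in \cite{DF}. The center of $\Snr$ over $\Q(v)$ was recently determined in \cite{FH}.

Defining relations for $\Snr$ over $\Q(v)$ were found by Doty--Green \cite{DGr} and McGerty \cite{Mc} for $n>r$, and by Deng--Du--Fu \cite[Thm.~5.3.5]{DDF} for $n=r$. The case $n<r$ was left open in \cite[Rem.~5.3.6]{DDF}. Fu and Liu \cite{FL} treated all $n$ and $r$ in the classical case $v=1$ over $\Q$, with infinitely many generators and relations. There is also a presentation by webs \cite{SSW}, but it concerns a monoidal category in which the number of parts of a composition is not bounded by $n$. We know of no earlier presentation of the quantum algebra, or of an integral form, for $n<r$.

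In this paper we solve the presentation problem for all $n\ge2$ and $r\ge0$. Theorem \ref{thmA} is a finite presentation of $\Snr$ over $\sZ$, hence over every commutative ring and for every invertible parameter. Theorem \ref{thmC} gives generators for the kernel of the integral map from modified quantum affine $\mathfrak{gl}_n$ onto $\Snr$. Theorem \ref{main} is a finite presentation by Chevalley generators, weight idempotents and $\lfloor r/n\rfloor+1$ central elements. It holds over any field in which $v$ is not a root of unity, and at $v=1$ in characteristic zero, where it replaces the presentation of \cite{FL} by a finite one. For $r\ge n$, fewer central elements do not suffice (Proposition \ref{sharp}).

The main point is that $\Snr$ is obtained from its upper triangular part by inverting a rotation element. Such an element is used as a generator in \cite{Gr} and \cite[\S5.3]{DDF}. The upper triangular part is governed by the Ringel--Hall algebra of the cyclic quiver, for which we find quadratic defining relations among the semisimple generators (Corollary \ref{Hallpres}). Relations of Serre type for these generators were asked for in \cite{DDF}.

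The paper is arranged as follows. In \S2 we fix notation and recall the map from the Ringel--Hall algebra to $\Snr$. The multiplication formulas that we need are proved in \S3, and the two integral theorems in \S4. In \S5 we define an algebra $\bT_\vtg(n,r)$ by relations of Drinfeld--Jimbo type, and in \S6 we identify it with $\Snr$.

\section{The Ringel--Hall algebra and the affine quantum Schur algebra}

Fix $n\ge2$ and $r\ge0$, and put $I=\Z/n\Z$ and $q=v^2$. For $N\in\Z$ and $t\in\N$ let
$$\qb Nt=\prod_{s=1}^t\frac{1-q^{N-s+1}}{1-q^s},\qquad \vb Nt=v^{-t(N-t)}\qb Nt,\qquad \qi N=\qb N1,\qquad [N]=\vb N1 .$$
Binomial coefficients with $t<0$ are zero. Write $(y;q)_s=\prod_{t=0}^{s-1}(1-yq^t)$.

Let $\ep_i$ ($i\in I$) be the standard basis of $\Z^I$ and let $\dt=\sum_i\ep_i$. We order $\Z^I$ componentwise, and write $|\al|$ and $\min\al$ for the sum and the least of the entries of $\al$. Put
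$$(\tau\al)_i=\al_{i-1},\qquad \widehat\al=\al-\tau\al,\qquad \langle\al,\bt\rangle=\sum_i\al_i(\bt_i-\bt_{i+1}).$$
Note that $\widehat\dt=0$ and $\langle\dt,-\rangle=\langle-,\dt\rangle=0$. Let $\La=\{\la\in\N^I\mid|\la|=r\}$. A subscript $\K$ denotes base change to a commutative $\sZ$-algebra $\K$.

A \emph{module} is a finite dimensional nilpotent representation of the cyclic quiver with arrows $i\to i+1$ ($i\in I$). Every module is a direct sum of uniserial modules $M^{i,j}$ ($1\le i\le n$, $j>i$), where $M^{i,j}$ has length $j-i$ and top at the vertex $i$. Let $S_\al$ be the semisimple module of dimension vector $\al$, and let $\tp M\in\N^I$ be the dimension vector of $M/\rad M$.

The Ringel--Hall algebra $\fH$ is the free $\sZ$-module on the isomorphism classes $u_M$, with the product
$$u_Mu_N=v^{\langle\dimv M,\dimv N\rangle}\,u_M\diamond u_N,\qquad u_M\diamond u_N=\sum_L\varphi^L_{M,N}(q)\,u_L .$$
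Here the Hall polynomial $\varphi^L_{M,N}$ counts the submodules of $L$ isomorphic to $N$ with quotient isomorphic to $M$ (see \cite{Ri}). The algebra $\fH$ is graded by dimension vectors. Put
$$\tu_M=v^{\dim\operatorname{End}M-\dim M}u_M,\qquad \tu_\al=\tu_{S_\al}=v^{\sum_i\al_i(\al_i-1)}u_{S_\al},\qquad E_i=\tu_{\ep_i},$$
and $\tu_\al=0$ for $\al\notin\N^I$. The $E_i$ satisfy the quantum Serre relations
\begin{equation}\label{Serre}
\sum_{a+b=1-c_{i,j}}(-1)^a\vb{1-c_{i,j}}{a}E_i^aE_jE_i^b=0\qquad(i\ne j),
\end{equation}
where $(c_{i,j})$ is the Cartan matrix of affine type $A_{n-1}$. By Schiffmann \cite{Sc}, the algebra $\fH_{\Q(v)}$ is generated by the $E_i$ and central elements (see also \cite{Hu} and \cite[\S1.4]{DDF}).

Let $\sS=\Snr$ be the affine quantum Schur algebra over $\sZ$, as in \cite{Lu}. It has a basis $\{[A]\}$ indexed by the $\Z\times\Z$ matrices $A$ over $\N$ with $a_{i+n,j+n}=a_{i,j}$ and $\sum_{1\le i\le n,\,j\in\Z}a_{i,j}=r$. Here $[A]=v^{-d_A}e_A$, where $e_A$ is the characteristic function of the pairs of periodic lattice chains in relative position $A$, and $d_A=\sum_{1\le i\le n,\,i\ge k,\,j<l}a_{i,j}a_{k,l}$. Transposition of matrices defines an anti-automorphism $x\mapsto\tr x$ of $\sS$. We set $[A]=0$ if $A$ has a negative entry, and write $E^\vtg_{i,j}$ for the periodic matrix units. The elements $1_\la=[\diag(\la)]$ ($\la\in\La$) are orthogonal idempotents with sum $1$. In any algebra with idempotents indexed by $\La$ we put $1_\la=0$ for $\la\in\Z^I\setminus\La$.

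By \cite[Prop.~7.6]{VV} (see also \cite[3.6.3]{DDF}) there is an algebra homomorphism $\zeta_r:\fH\to\sS$ such that
\begin{equation}\label{zeta}
1_\la\zeta_r(\tu_M)=\Big[\sum a_{i,j}E^\vtg_{i,j}+\diag(\la-\tp M)\Big]\qquad\text{for }M=\bigoplus a_{i,j}M^{i,j}.
\end{equation}
Let $\sS^{\ge0}$ be the subalgebra generated by $\zeta_r(\fH)$ and the $1_\la$. It is spanned by the $[A]$ with $A$ upper triangular. Thus the elements \eqref{zeta} with $\tp M\le\la$ form a basis of $\sS^{\ge0}$, and the others are zero. We write $E_i$ also for $\zeta_r(E_i)$, and put $F_i=\tr E_i$. Then $E_iF_j-F_jE_i=\dt_{i,j}\sum_\la[\la_i-\la_{i+1}]1_\la$. For $|\al+\bt|=r$ let
$$X(\bt,\al)=\Big[\diag(\bt)+\sum_{i=1}^n\al_iE^\vtg_{i,i+1}\Big]=1_{\al+\bt}\,\zeta_r(\tu_\al),\qquad\text{and put}\qquad\rho=\sum_{\la\in\La}X(0,\la).$$

\begin{Lem}\label{rho}
We have $\rho[A]=[(a_{i+1,j})_{i,j}]$ and $[A]\rho=[(a_{i,j-1})_{i,j}]$. Consequently:
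\begin{itemize}
\item[(1)] $\rho$ is invertible with inverse $\tr\rho$, and $\rho^n$ is central;
\item[(2)] $\rho\,\sS^{\ge0}=\sS^{\ge0}\rho$, and every $x\in\sS$ satisfies $x\rho^N\in\sS^{\ge0}$ for large $N$;
\item[(3)] $\tr X(\bt,\al)\,\rho=X(\tau\al,\bt)$ and $F_{i-1}\rho=\rho F_i$.
\end{itemize}
\end{Lem}
\begin{proof}
The element $\rho$ is the characteristic function of the pairs $(L,L')$ with $L'_i=L_{i-1}$ for all $i$. Convolution with it shifts the indexing of one lattice chain, and so shifts the rows or the columns of $A$. Such a shift does not change $d_A$. This proves the two formulas, from which (1)--(3) are read off.
\end{proof}

\section{Multiplication formulas in Ringel--Hall algebras}

Let $d,\ga\in\N^I$ be such that $s_i:=d_i-\ga_i-\ga_{i+1}\ge0$ for all $i$, and put
$$M(d,\ga)=\bigoplus_{i=1}^n\big(\ga_{i+1}M^{i,i+2}\oplus s_iM^{i,i+1}\big).$$
These are all the modules of dimension vector $d$ with $\rad^2=0$. The radical of $M(d,\ga)$ is $S_\ga$, and its socle has dimension $\ga_i+s_i$ at $i$. A submodule and its quotient are both semisimple exactly when the submodule lies between the radical and the socle. Hence, for $\al+\bt=d$,
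\begin{equation}\label{prod}
\tu_\al\tu_\bt=v^{w(\al,\bt)}\sum_\ga\prod_{i\in I}\qb{s_i}{\bt_i-\ga_i}\,u_{M(d,\ga)},
\end{equation}
where $w(\al,\bt)=\sum_i(\al_i^2+\bt_i^2)-|d|+\langle\al,\bt\rangle$.

\begin{Lem}\label{rec}
Let $i\in I$.
\begin{itemize}
\item[(1)] For all $\al\in\Z^I$ we have $E_i\tu_{\al-\ep_i}-\tu_{\al-\ep_{i+1}}E_{i+1}=[\al_i-\al_{i+1}]\,\tu_\al$.
\item[(2)] If $\al\in\N^I$ and $\al_i>\al_{i+1}$, then $\tu_\al\in\sum_{j\ge1}\sZ\,\tu_{j\ep_i}\tu_{\al-j\ep_i}$.
\item[(3)] If $\al\in\N^I$ and $\al_i<\al_{i+1}$, then $\tu_\al\in\sum_{j\ge1}\sZ\,\tu_{\al-j\ep_{i+1}}\tu_{j\ep_{i+1}}$.
\end{itemize}
\end{Lem}
\begin{proof}
We may assume $\al\in\N^I$. Put $a=\al_i$, $b=\al_{i+1}$ and $M_c=M(\al,c\ep_{i+1})$ for $0\le c\le\min(a,b)$, so that $M_0=S_\al$. By \eqref{prod}, up to powers of $v$, the products $\tu_{j\ep_i}\tu_{\al-j\ep_i}$ and $\tu_{\al-j\ep_{i+1}}\tu_{j\ep_{i+1}}$ are
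$$\sum_c\qb{a-c}{a-j}u_{M_c}\qquad\text{and}\qquad\sum_c\qb{b-c}{b-j}u_{M_c}.$$
For $j=1$ both powers of $v$ have exponent $\sum_l\al_l(\al_l-1)+1-a-b$. The two sums then differ by $(\qi a-\qi b)u_{M_0}$, and (1) follows.

If $a>b$, the $q$-Vandermonde identity gives
$$\dt_{c,0}=\qb{b-c}{b}=\sum_{l=0}^bq^{l(l-a)}\qb{b-a}{b-l}\qb{a-c}{l}\qquad(0\le c\le b).$$
Taking $j=a-l\ge1$ proves (2). Exchanging $a$ and $b$ proves (3).
\end{proof}

Call a pair $(\al,\bt)$ of elements of $\N^I$ \emph{normal} if $\bt_{i+1}\le\al_i$ for all $i$. For any pair and any $\ka\in\N^I$ put
\begin{equation}\label{coef}
c_\ka(\al,\bt)=\prod_{i\in I}v^{\ka_{i+1}(p_i-\ka_i)}\vb{p_i}{\ka_i}\in\sZ,\qquad\text{where }p_i=\bt_{i+1}-\al_i-1 .
\end{equation}
The next formula may be viewed as a cyclic, several variable version of one of Carlitz's inverse relations \cite{Ca}.

\begin{Prop}\label{quad}
If $(\al,\bt)$ is not normal, then
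\begin{equation}\label{Q}
\sum_{0\le\ka\le\bt}c_\ka(\al,\bt)\big(\tu_{\al+\ka}\tu_{\bt-\ka}-\tu_{\al+\ka+\dt}\tu_{\bt-\ka-\dt}\big)=0 .
\end{equation}
\end{Prop}
\begin{proof}
Put $\sg_i=\al_i-\bt_{i+1}$ and $g_i(t)=(-1)^tq^{t(t-1)/2}\qb{\sg_i+t}{t}$. Expanding the definition of $w$ gives
$$W(\ka):=w(\al+\ka,\bt-\ka)-w(\al,\bt)=\sum_i\ka_i(\sg_i+\sg_{i-1}+\ka_i+\ka_{i-1}).$$
Since $p_i=-\sg_i-1$, we have $\vb{p_i}t=(-1)^t\vb{\sg_i+t}t$. Therefore
$$c_\ka(\al,\bt)v^{W(\ka)}=\prod_ig_i(\ka_i),\qquad c_\ka(\al,\bt)v^{W(\ka+\dt)}=\prod_iq^{\sg_i+2\ka_i+1}g_i(\ka_i).$$

Fix a module $M(\al+\bt,\ga)$. Put $j_i=\bt_i-\ga_i$, so that $s_i=\sg_i+j_i+j_{i+1}\ge0$, and let $G_i(t)=\qb{s_i}{j_i-t}$. By \eqref{prod}, the coefficient of this module in the left side of \eqref{Q} is $v^{w(\al,\bt)}(\prod_iP_i-\prod_iQ_i)$, where
$$P_i=\sum_{t\ge0}g_i(t)G_i(t),\qquad Q_i=\sum_{t\ge0}q^{\sg_i+2t+1}g_i(t)G_i(t+1).$$
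We have the recurrences
\begin{align*}
(1-q^{\sg_i+j_{i+1}+t+1})G_i(t+1)&=(1-q^{j_i-t})G_i(t),\\
(1-q^{t+1})g_i(t+1)&=-q^t(1-q^{\sg_i+t+1})g_i(t).
\end{align*}
Multiplying the first by $q^tg_i(t)$ and using the second, we get
\begin{multline*}
(1-q^{j_{i+1}})q^{\sg_i+2t+1}g_i(t)G_i(t+1)-(1-q^{j_i})g_i(t)G_i(t)\\
=(1-q^{t+1})g_i(t+1)G_i(t+1)-(1-q^t)g_i(t)G_i(t).
\end{multline*}
The right side telescopes when we sum over $t\ge0$, so
\begin{equation}\label{PQ}
(1-q^{j_{i+1}})Q_i=(1-q^{j_i})P_i .
\end{equation}

If some $j_i<0$, then $P_i=Q_i=0$. If all $j_i>0$, then multiplying \eqref{PQ} over $i\in I$ gives $\prod P_i=\prod Q_i$. The $j_i$ cannot all vanish, since then $\sg_i=s_i\ge0$ for all $i$ and $(\al,\bt)$ would be normal. In the remaining case there is an $i$ with $j_i>0=j_{i+1}$. Then $Q_{i+1}=0$ by definition and $P_i=0$ by \eqref{PQ}. So the coefficient is always zero.
\end{proof}

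We next recall the monomial basis given by radical layers (cf.\ \cite{VV,DDX}). For a module $M$ of Loewy length $l$, let $\al^s$ be the dimension vector of $\rad^{s-1}M/\rad^sM$, and put $\mathfrak m_M=\tu_{\al^1}\cdots\tu_{\al^l}$. The multiplicity of $M^{i,i+s}$ in $M$ is $\al^s_{i+s-1}-\al^{s+1}_{i+s}$. Hence $M\mapsto(\al^1,\dots,\al^l)$ is a bijection onto the sequences of nonzero vectors in which all consecutive pairs are normal. We call these sequences normal.

\begin{Lem}\label{mono}
The elements $\mathfrak m_M$ form a basis of $\fH$. The elements $1_\la\zeta_r(\mathfrak m_M)$ with $\la\in\La$ and $\tp M\le\la$ form a basis of $\sS^{\ge0}$.
\end{Lem}
\begin{proof}
If $u_N$ occurs in $\mathfrak m_M$, then $N$ has a filtration $N=N^0\supseteq\dots\supseteq N^l=0$ with $N^{s-1}/N^s\cong S_{\al^s}$. Then $\rad^sN\subseteq N^s$, so $\sum_s\dim\rad^sN\le\sum_s\dim\rad^sM$. Equality forces the filtration to be the radical filtration, and so forces $N\cong M$. Thus $\mathfrak m_M$ is a power of $v$ times $u_M$, plus terms $u_N$ of the same degree with smaller $\sum_s\dim\rad^sN$. Both assertions follow, the second by \eqref{zeta}.
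\end{proof}

\begin{Coro}\label{Hallpres}
The $\sZ$-algebra $\fH$ is generated by the $\tu_\al$ $(\al\in\N^I)$, with defining relations $\tu_0=1$ and \eqref{Q}.
\end{Coro}
\begin{proof}
Since $c_0(\al,\bt)=1$, relation \eqref{Q} expresses a product $\tu_\al\tu_\bt$ which is not normal through products $\tu_{\al+\ka}\tu_{\bt-\ka}$ with $\ka>0$. Applied to two adjacent letters of a word $\tu_{\al^1}\cdots\tu_{\al^l}$, it lowers $\sum_ss|\al^s|$. So the presented algebra is spanned by words in which all consecutive pairs are normal. In such a word zero vectors occur only at the end, and they can be deleted. By Lemma \ref{mono} this spanning set maps to a basis of $\fH$.
\end{proof}

We close this section with a Newton type formula for central elements. The elements are a variant of those of Schiffmann and Hubery \cite{Sc,Hu}. Let $h_d=\sum_{\dimv M=d}u_M$, and let $\soc_iM$ be the dimension of the socle of $M$ at $i$. Counting semisimple submodules and using the $q$-binomial theorem gives
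\begin{equation}\label{gen}
\sum_{0\le\al\le d}(-y)^{|\al|}\,h_{d-\al}\diamond\tu_\al=\sum_{\dimv M=d}\ \prod_i(y;q)_{\soc_iM}\ u_M .
\end{equation}
For $y=1$ and $d\neq0$ the right side is zero, so
\begin{equation}\label{H}
h_d=\sum_{0<\al\le d}(-1)^{|\al|-1}v^{-\langle d-\al,\al\rangle}\,h_{d-\al}\tu_\al .
\end{equation}
For $m\ge1$ define
\begin{equation}\label{Newton}
z_m=\sum_{0<\al\le m\dt}(-1)^{|\al|-1}v^{\langle\al,\al\rangle}\qi{\,|\al|\,}\ h_{m\dt-\al}\tu_\al\in\fH .
\end{equation}
Subtracting the case $y=1$ of \eqref{gen} from the case $y=q$, we obtain
\begin{equation}\label{zexp}
(1-q)z_m=\sum_{\dimv M=m\dt}\ \prod_i(q;q)_{\soc_iM}\ u_M .
\end{equation}

\begin{Lem}\label{central}
The element $z_m$ is central in $\fH$, and $\zeta_r(z_m)$ is central in $\sS$.
\end{Lem}
\begin{proof}
By Schiffmann's theorem, the first assertion follows once the element $C$ in \eqref{zexp} commutes with each $E_i$. Let $M$ have dimension vector $m\dt+\ep_i$. Let $K\subseteq M_i$ be the kernel of the outgoing arrow and $J\subseteq M_i$ the image of the incoming arrow. Put $s=\dim K\ge1$, $t=\operatorname{codim}J\ge1$ and $a=\dim(K\cap J)$. Then $\soc_{i-1}M=t-1$ and $\operatorname{codim}(K+J)=t-s+a$. Put
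$$c=(q;q)_{s-1}(q;q)_{t-1}\prod_{j\ne i-1,i}(q;q)_{\soc_jM}.$$

The coefficient of $u_M$ in $CE_i$ is a sum over the lines in $K$. A line contributes $c(1-q^t)$ if it lies in $J$, and $c$ otherwise. The total is $c(\qi s-q^t\qi a)$. The coefficient of $u_M$ in $E_iC$ is a sum over the hyperplanes of $M_i$ containing $J$. A hyperplane contributes $c(1-q^s)$ if it contains $K$, and $c$ otherwise. The total is $c(\qi t-q^s\qi{t-s+a})$. Both totals equal $c(q^s+q^t-1-q^{t+a})/(q-1)$.

Finally, $\zeta_r(z_m)$ commutes with the $1_\la$ because $\widehat\dt=0$. So it commutes with $\sS^{\ge0}$, and hence with $\sS$ by Lemma \ref{rho}.
\end{proof}

\section{The integral presentation and the kernel of $\dot\zeta_r$}

In this section $\K$ is any commutative $\sZ$-algebra.

\begin{Def}\label{defint}
Let $\sT^+$ be the $\K$-algebra with generators $1_\la$ ($\la\in\La$) and $\ttu_\al$ ($\al\in\N^I$, $|\al|\le r$), and with the relations below. In them $\ttu_\ga=0$ if $\ga\notin\N^I$ or $|\ga|>r$.
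\begin{itemize}
\item[(S1)] $1_\la1_\mu=\dt_{\la,\mu}1_\la$, \ $\sum_\la1_\la=1=\ttu_0$;
\item[(S2)] $1_\la\ttu_\al=\ttu_\al1_{\la-\widehat\al}$ if $\al\le\la$, and $1_\la\ttu_\al=0$ otherwise;
\item[(S3)] $\sum_{0\le\ka\le\bt}c_\ka(\al,\bt)(\ttu_{\al+\ka}\ttu_{\bt-\ka}-\ttu_{\al+\ka+\dt}\ttu_{\bt-\ka-\dt})=0$ if $|\al|,|\bt|\le r$ and $\bt_{i+1}>\al_i$ for some $i$, where $c_\ka(\al,\bt)$ is given by \eqref{coef}.
\end{itemize}
Let $\sT$ be the algebra with one more generator $\ttu^*$ and the further relation
\begin{itemize}
\item[(S4)] $\ttu^*\big(\sum_\la1_\la\ttu_\la\big)=1=\big(\sum_\la1_\la\ttu_\la\big)\ttu^*$.
\end{itemize}
\end{Def}

\begin{Prop}\label{plus}
The assignment $1_\la\mapsto1_\la$, $\ttu_\al\mapsto\zeta_r(\tu_\al)$ defines an isomorphism $\sT^+\cong\sS^{\ge0}_\K$.
\end{Prop}
\begin{proof}
The relations hold in $\sS^{\ge0}_\K$ by \eqref{zeta} and Proposition \ref{quad}. By (S1) and (S2), the words $1_\la\ttu_{\al^1}\cdots\ttu_{\al^l}$ span $\sT^+$. The rewriting in the proof of Corollary \ref{Hallpres} shows that normal sequences $(\al^1,\dots,\al^l)$ suffice, and by (S2) we may assume $\al^1\le\la$. By Lemma \ref{mono} these words map to a basis.
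\end{proof}

\begin{Lem}\label{crit}
Let $\phi:\sS^{\ge0}_\K\to T$ and $\pi:T\to\sS_\K$ be algebra homomorphisms such that $\pi\phi$ is the inclusion. Suppose that $\varrho=\phi(\rho)$ has a right inverse. Suppose also that $T$ is generated by elements $x$ such that $x\varrho^N\in\im\phi$ for some $N\ge0$. Then $\pi$ is an isomorphism.
\end{Lem}
\begin{proof}
We have $\varrho\im\phi=(\im\phi)\varrho$ by Lemma \ref{rho}(2). So the elements $x$ with the stated property form a subalgebra, which must be $T$. Let $\pi(x)=0$ and write $x\varrho^N=\phi(s)$. Then $s=\pi(x)\rho^N=0$, so $x\varrho^N=0$ and $x=0$. The image of $\pi$ contains $\sS^{\ge0}_\K$ and $\rho^{-1}$, so $\pi$ is onto.
\end{proof}

\begin{Thm}\label{thmA}
For all $n\ge2$, $r\ge0$ and every commutative $\sZ$-algebra $\K$, the algebra $\Snr_\K$ is presented by the finitely many generators $1_\la$, $\ttu_\al$, $\ttu^*$ and the relations {\rm(S1)--(S4)}. The isomorphism sends $\ttu_\al$ to $\zeta_r(\tu_\al)$ and $\ttu^*$ to $\rho^{-1}$.
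\end{Thm}
\begin{proof}
Apply Lemma \ref{crit} to $T=\sT$ and the map $\phi:\sS^{\ge0}_\K\cong\sT^+\to\sT$.
\end{proof}

Call a $\K$-algebra $T$ \emph{weighted} if it is equipped with a homomorphism $\fH_\K\to T$ and orthogonal idempotents $1_\la$ ($\la\in\La$) with sum $1$, such that $1_\la\tu_\al=\tu_\al1_{\la-\widehat\al}$ for all $\la\in\Z^I$ and $\al\in\N^I$. Here we denote elements of $\fH_\K$ and their images by the same symbols. Suppose that, in addition,
\begin{equation}\label{trunc}
1_\la\tu_\al=0\quad\text{whenever }\al\not\le\la.
\end{equation}
Then (S1)--(S3) hold in $T$. So Proposition \ref{plus} gives a homomorphism $\phi:\sS^{\ge0}_\K\to T$ with $\phi(1_\la)=1_\la$, such that $\phi\zeta_r$ is the given map $\fH_\K\to T$. The next lemma reduces \eqref{trunc} to multiples of $\dt$.

\begin{Lem}\label{van}
Let $T$ be weighted and $l\ge0$. Suppose that $1_\la\tu_{m\dt}=0$ whenever $\la\in\La$ and $\min\la<m\le l$. Then \eqref{trunc} holds for all $\la\in\Z^I$ and all $\al\in\N^I$ with $\min\al\le l$.
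\end{Lem}
\begin{proof}
We use induction on $|\al|$. If $\al\in\N\dt$, then either $1_\la=0$ or the hypothesis applies. Otherwise, choose $h$ with $\la_h<\al_h$. Since $\al$ is not constant on the cycle $I$, at least two indices $i$ satisfy $\al_i\ne\al_{i+1}$. Choose one with $i+1\ne h$. By Lemma \ref{rec}(2) or (3), the element $1_\la\tu_\al$ is a combination of the elements
$$\tu_{j\ep_i}\cdot1_{\la-j\ep_i+j\ep_{i+1}}\tu_{\al-j\ep_i}\qquad\text{or}\qquad1_\la\tu_{\al-j\ep_{i+1}}\cdot\tu_{j\ep_{i+1}}\qquad(j\ge1).$$
Each has a factor $1_{\la'}\tu_{\al'}$ with $|\al'|<|\al|$, $\min\al'\le l$ and $\la'-\al'=\la-\al+j\ep_{i+1}$. The $h$th entry of this difference is negative, so the factor vanishes.
\end{proof}

We now recall some facts from \cite{DDF} and \cite[\S\S2, 3, 5, 6]{DF}. The algebra $\mathbf U(\afgl)$ is the double of $\fH_{\Q(v)}$. Its positive part is the image of a homomorphism $x\mapsto x^+$, and its negative part is the image of an anti-homomorphism $x\mapsto x^-$. The modified form has orthogonal idempotents $1_\la$ for all $\la\in\Z^I$, with $1_\la\tu^\pm_\al=\tu_\al^\pm1_{\la\mp\widehat\al}$. The elements $1_\la u_M^+u_N^-$ are a $\sZ$-basis of a subalgebra $\dD$ of the modified form, and
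$$\dot\zeta_r:\dD\to\sS,\qquad1_\la x^+y^-\mapsto1_\la\,\zeta_r(x)\,\tr\zeta_r(y),$$
is a surjective homomorphism. The commutator formula \cite[Cor.~2.6.7]{DDF} shows that
\begin{equation}\label{comm}
1_\la\tu^-_\ga\tu^+_\al\in\sum_{0\le\ka\le\al,\ \ka\le\ga}\sZ\,1_\la\tu^+_{\al-\ka}\tu^-_{\ga-\ka}.
\end{equation}
The coefficients lie in $\sZ$ because $\dD$ is a subalgebra.

\begin{Thm}\label{thmC}
For every commutative $\sZ$-algebra $\K$, the kernel of $\dot\zeta_r:\dD_\K\to\Snr_\K$ is the ideal generated by the $1_\mu$ with $\mu\notin\La$ and the following elements, where $\la\in\La$:
\begin{itemize}
\item[(K1)] $1_\la\tu^+_{m\dt}$ for $m>\min\la$;
\item[(K2)] $1_\la(\tu^-_{m\dt}\tu^+_\la-\tu^+_{\la-m\dt})$ for $m\ge1$;
\item[(K3)] $1_\la\tu^+_\la\tu^-_\la-1_\la$.
\end{itemize}
\end{Thm}
\begin{proof}
These elements lie in the kernel by \eqref{zeta} and Lemma \ref{rho}(1),(3). Let $T$ be the quotient by the ideal that they generate, and let $\pi:T\to\sS_\K$ be the induced map. The algebra $T$ has identity $\sum_{\la\in\La}1_\la$, and it is weighted through $x\mapsto x^+$. By (K1) and Lemma \ref{van} it satisfies \eqref{trunc}. So we have $\phi:\sS^{\ge0}_\K\to T$, and $\pi\phi$ is the inclusion. By (K3), the element $\varrho=\sum_\la1_\la\tu_\la^+$ has the right inverse $\sum_\la\tu^-_\la1_\la$.

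By Corollary \ref{Hallpres} and Lemma \ref{rec}(2), the algebra $\fH$ is generated by the $\tu_{j\ep_i}$ and the $\tu_{m\dt}$. Hence $T$ is generated by $\im\phi$, the $\tu^-_{m\dt}$ and the $\tu^-_{j\ep_i}$. We have $\tu^-_{m\dt}\varrho\in\im\phi$ by (K2). Put $\mu=\la-j\ep_i+j\ep_{i+1}$. By \eqref{comm},
$$\tu^-_{j\ep_i}1_\la\tu^+_\la=1_\mu\tu^-_{j\ep_i}\tu^+_\la\in\sum_{t=0}^j\K\,1_\mu\tu^+_{\la-t\ep_i}\tu^-_{(j-t)\ep_i}.$$
For $t<j$ we have $\la-t\ep_i\not\le\mu$, so only the term $t=j$ survives. Thus $\tu^-_{j\ep_i}\varrho\in\im\phi$, and Lemma \ref{crit} applies.
\end{proof}

\section{The algebra $\bT_\vtg(n,r)$}

From now on $\K$ is a field in which either $v$ is not a root of unity, or $v=1$ and the characteristic is zero. Then $[j]$ and $\qi j$ are nonzero for $j\ne0$. Put $k=\lfloor r/n\rfloor$.

Let $\sF$ be the free algebra on $\te_i$ ($i\in I$) over the polynomial ring $\K[\tz_1,\tz_2,\dots]$, graded by $\deg\te_i=\ep_i$ and $\deg\tz_m=m\dt$. We define elements $\ttu_\al,\tth_\al\in\sF$ of degree $\al$ by induction on $|\al|$. Put $\ttu_0=\tth_0=1$, and $\ttu_\al=0$ for $\al\notin\N^I$. If $\al\in\N^I\setminus\N\dt$, take the least $i\in\{1,\dots,n\}$ with $\al_i\ne\al_{i+1}$ and put
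\begin{equation}\label{r1}
\ttu_\al=\frac{\te_i\ttu_{\al-\ep_i}-\ttu_{\al-\ep_{i+1}}\te_{i+1}}{[\al_i-\al_{i+1}]}.
\end{equation}
For $m\ge1$ and $d\ne0$ put
\begin{align}
\ttu_{m\dt}&=\frac{(-1)^{mn-1}}{\qi{mn}}\Big(\tz_m+\sum_{0<\al<m\dt}(-1)^{|\al|}v^{\langle\al,\al\rangle}\qi{\,|\al|\,}\ \tth_{m\dt-\al}\ttu_\al\Big),\label{r2}\\
\tth_d&=\sum_{0<\al\le d}(-1)^{|\al|-1}v^{-\langle d-\al,\al\rangle}\,\tth_{d-\al}\ttu_\al.\label{r3}
\end{align}
By homogeneity, $\ttu_\al$ and $\tth_\al$ involve only those $\tz_m$ with $m\le\min\al$. In particular, $\ttu_\al$ involves only $\tz_1,\dots,\tz_k$ if $|\al|\le r$.

\begin{Def}\label{defT}
Let $\bT=\bT_\vtg(n,r)$ be the $\K$-algebra with generators
$$\te_i,\ \tf_i\ \ (i\in I),\qquad1_\la\ \ (\la\in\La),\qquad\tz_1,\dots,\tz_k,\qquad\tty$$
and the relations
\begin{itemize}
\item[(R1)] $1_\la1_\mu=\dt_{\la,\mu}1_\la$, \ $\sum_\la1_\la=1$;
\item[(R2)] $\te_i1_\la=1_{\la+\ep_i-\ep_{i+1}}\te_i$ and $\tf_i1_\la=1_{\la-\ep_i+\ep_{i+1}}\tf_i$ for $\la\in\Z^I$;
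\item[(R3)] $\te_i\tf_j-\tf_j\te_i=\dt_{i,j}\sum_\la[\la_i-\la_{i+1}]1_\la$;
\item[(R4)] the Serre relations \eqref{Serre} for the $\te_i$ and for the $\tf_i$;
\item[(R5)] $\tz_1,\dots,\tz_k,\tty$ are central;
\item[(R6)] $1_\la\ttu_{m\dt}=0$ for $\la\in\La$ and $\min\la<m\le k$;
\item[(R7)] $\tty\big(\sum_\la1_\la\ttu_\la\big)^n=1$.
\end{itemize}
\end{Def}

Only finitely many of the relations (R2) are nontrivial, so this presentation is finite.

\begin{Lem}\label{HSerre}
The homomorphism $\sF\to\fH_\K$ with $\te_i\mapsto E_i$ and $\tz_m\mapsto z_m$ sends $\ttu_\al$ to $\tu_\al$. It is surjective, and its kernel is generated by the Serre relations.
\end{Lem}
\begin{proof}
The map exists by Lemma \ref{central}. It sends $\ttu_\al$ to $\tu_\al$ by Lemma \ref{rec}(1), \eqref{H} and \eqref{Newton}, so it is onto. It factors through $U^+_\K\otimes\K[\tz_1,\tz_2,\dots]$, where $U^+_\K$ is defined by the Serre relations. It remains to compare graded dimensions.

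Let $\mathfrak n^+$ be the positive part of $\widehat{\mathfrak{sl}}_n$. For $v=1$ in characteristic zero, $U^+_\K$ is the enveloping algebra $U(\mathfrak n^+)$ by the Gabber--Kac theorem \cite[Thm.~9.11]{Kac}. If $v$ is not a root of unity, Tanisaki \cite{Ta} proved that the Drinfeld pairing is nondegenerate on $U^+_\K$. So the dimension of $U^+_\K$ in degree $d$ is the rank over $\K$ of the Gram matrix of the words of degree $d$. After scaling, this matrix has entries in $\sZ$. Its rank is therefore at most the dimension of $U^+_{\Q(v)}$ in degree $d$, which by specialization is at most that of $U(\mathfrak n^+)$.

In $\mathfrak n^+$ each positive real root has multiplicity $1$, and $m\dt$ has multiplicity $n-1$. Among the dimension vectors of indecomposable modules, each positive real root occurs once and $m\dt$ occurs $n$ times. So $U(\mathfrak n^+)\otimes\K[\tz_1,\tz_2,\dots]$ and $\fH_\K$ have the same graded dimension, and the surjection is an isomorphism.
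\end{proof}

By this lemma, any sequence $c_1,c_2,\dots$ of central elements of $\bT$ determines a homomorphism $\fH_\K\to\bT$ with $E_i\mapsto\te_i$ and $z_m\mapsto c_m$. By (R1) and (R2) it makes $\bT$ weighted.

\begin{Lem}\label{brackets}
For any such sequence, the following hold in $\bT$ for $m\ge1$, $\al\in\N^I$ and $\mu\in\La$:
\begin{align}
\te_i\tu_{m\dt}-\tu_{m\dt}\te_i&=\tu_{m\dt+\ep_i-\ep_{i+1}}\te_{i+1}-\te_{i-1}\tu_{m\dt+\ep_i-\ep_{i-1}},\label{Ebr}\\
1_\mu(\tf_i\tu_\al-\tu_\al\tf_i)&=[\mu_{i+1}-\mu_i+\al_i-\al_{i+1}-1]\,1_\mu\tu_{\al-\ep_i}.\label{Fbr}
\end{align}
\end{Lem}
\begin{proof}
For \eqref{Ebr}, add the identities of Lemma \ref{rec}(1) for the vector $m\dt+\ep_i$ at the indices $i$ and $i-1$.

For \eqref{Fbr}, define a $\K[\tz_1,\tz_2,\dots]$-linear map $D_\mu$ on $\sF$ by
$$D_\mu(\te_{j_1}\cdots\te_{j_l})=\sum_{s:\,j_s=i}[\nu^s_{i+1}-\nu^s_i]\ \te_{j_1}\cdots\te_{j_{s-1}}\te_{j_{s+1}}\cdots\te_{j_l},\qquad\nu^s=\mu-\sum_{t<s}\widehat{\ep}_{j_t}.$$
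By (R2) and (R3) we have $1_\mu(\tf_ix-x\tf_i)=1_\mu D_\mu(x)$ in $\bT$ for all $x\in\sF$. By Lemma \ref{central}, the same formula holds in every $\sS_\vtg(n,r')_\K$. So it suffices to show that the image of $D_\mu(\ttu_\al)$ in $\fH_\K$ is the stated multiple of $\tu_{\al-\ep_i}$. This is clear if $\al_i=0$, so assume $\bt:=\al-\ep_i\in\N^I$.

Neither $D_\mu$ nor the stated coefficient changes when $\mu$ is replaced by $\mu+N\dt$. Make this replacement, with $N$ so large that all entries of $\ga:=\mu-\bt$ are positive, and put $r'=|\mu|$. By \eqref{zeta}, the map $x\mapsto1_\mu\zeta_{r'}(x)$ is then injective on the degree $\bt$ part of $\fH_\K$. Hence it is enough to prove \eqref{Fbr} in $\sS_\vtg(n,r')$, where it reads
\begin{equation}\label{FX}
F_iX(\ga-\ep_{i+1},\al)-X(\ga-\ep_i,\al)F_i=[\ga_{i+1}-\ga_i]\,X(\ga,\bt).
\end{equation}
Let $\eta=\tau^{-1}\ga$. Take Lemma \ref{rec}(1) for $\eta$ at the index $i-1$, and multiply it on the left by $1_{\eta+\bt}$. This gives
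$$E_{i-1}X(\al,\eta-\ep_{i-1})-X(\al,\eta-\ep_i)E_i=[\ga_i-\ga_{i+1}]\,X(\bt,\eta).$$
Transpose this identity and multiply it on the right by $\rho$. By Lemma \ref{rho}(3), the result is the negative of \eqref{FX}.
\end{proof}

\begin{Prop}\label{extend}
There are central elements $c_1,c_2,\dots$ of $\bT$, with $c_m=\tz_m$ for $m\le k$, for which \eqref{trunc} holds in $\bT$.
\end{Prop}
\begin{proof}
We choose the $c_m$ with $m>k$ successively, so that $\tu_{m\dt}=0$ in $\bT$. Together with (R6) and Lemma \ref{van}, this will prove the proposition.

Let $m>k$, so that $mn>r$, and suppose that $c_1,\dots,c_{m-1}$ have been chosen. These determine the images of all $\tu_\al$ with $\min\al<m$. By Lemma \ref{van}, such $\tu_\al$ satisfy \eqref{trunc}. Take $c_s=0$ for $s\ge m$ for the moment, and let $x\in\bT$ be the resulting image of $\tu_{m\dt}$. We claim that $x$ is central.

It commutes with the $1_\la$, since $\widehat\dt=0$. The vectors $m\dt+\ep_i-\ep_{i\pm1}$ have least entry $m-1$ and sum $mn>r$. So the right side of \eqref{Ebr} vanishes, and $x$ commutes with $\te_i$. By \eqref{Fbr},
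$$1_\mu(\tf_ix-x\tf_i)=[\mu_{i+1}-\mu_i-1]\,1_\mu\tu_{m\dt-\ep_i}.$$
This vanishes unless $\mu\ge m\dt-\ep_i$. As $|\mu|\le mn-1$, the only remaining case is $\mu=m\dt-\ep_i$, and then the coefficient is $[0]=0$. This proves the claim.

By \eqref{r2}, the central element $c_m=(-1)^{mn}\qi{mn}\,x$ makes the image of $\tu_{m\dt}$ zero.
\end{proof}

\section{The isomorphism between $\bT_\vtg(n,r)$ and $\Snr_\K$}

\begin{Thm}\label{main}
Let $n\ge2$ and $r\ge0$. Let $\K$ be a field in which $v$ is not a root of unity, or a field of characteristic zero with $v=1$. Then there is an isomorphism $\pi:\bT_\vtg(n,r)\to\Snr_\K$ given by
$$\te_i\mapsto E_i,\qquad\tf_i\mapsto F_i,\qquad1_\la\mapsto1_\la,\qquad\tz_m\mapsto\zeta_r(z_m),\qquad\tty\mapsto\rho^{-n}.$$
Thus {\rm(R1)--(R7)} are defining relations for the affine quantum Schur algebra.
\end{Thm}
\begin{proof}
The relations hold in $\sS_\K$ by \S2 and Lemmas \ref{central} and \ref{HSerre}, so $\pi$ is defined. Proposition \ref{extend} and the discussion after \eqref{trunc} give a homomorphism $\phi:\sS^{\ge0}_\K\to\bT$. It satisfies $\phi\zeta_r(\tu_\al)=\ttu_\al$ for $|\al|\le r$, so $\pi\phi$ is the inclusion. The image of $\phi$ contains the $\te_i$, the $1_\la$ and $\tz_1,\dots,\tz_k$.

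By (R5) and (R7), the element $\varrho=\phi(\rho)=\sum_\la1_\la\ttu_\la$ is invertible and $\tty\varrho^n\in\im\phi$. Let $\la\in\La$ and put $\mu=\la-\ep_i+\ep_{i+1}$. By \eqref{Fbr},
$$\tf_i1_\la\ttu_\la=1_\mu\tf_i\ttu_\la\in1_\mu\ttu_\la\tf_i+\K\,1_\mu\ttu_{\la-\ep_i}.$$
Here $1_\mu\ttu_\la=0$, because $\la\not\le\mu$. So $\tf_i\varrho\in\im\phi$, and $\pi$ is an isomorphism by Lemma \ref{crit}.
\end{proof}

\begin{Rem}
At $v=1$, formula \eqref{zexp} shows that $z_m$ is the sum of the indecomposable modules of dimension vector $m\dt$. This is the element $Z_m=\sum_{h=1}^nE^\vtg_{h,h+mn}$ of \cite{FL}. So the infinite family of generators $\te_{i,i+mn}$ in \cite{FL} can be replaced by $Z_1,\dots,Z_k$ and $\tty$, and the infinite families of relations involving them by (R5)--(R7).
\end{Rem}

Finally, we show that the number of central generators cannot be lowered.

\begin{Prop}\label{sharp}
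Let $\K$ be as in Theorem \ref{main} and let $r\ge n$. Suppose that $\Snr_\K$ is generated by the $E_i$, $F_i$, $1_\la$ and $N$ central elements. Then $N\ge\lfloor r/n\rfloor+1$.
\end{Prop}
\begin{proof}
Put $l=r-kn$ and $B=\sS_\vtg(n,l)_\K$. Since $l<n$, each $\tu_\al$ with $|\al|\le l$ is a polynomial in the $E_i$. As $\rho^{-1}=\tr\rho$, Theorem \ref{thmA} shows that $B$ is generated by its elements $E_i$, $F_i$, $1_\la$. Let $R=\K[x_1,\dots,x_{k-1},x_k^{\pm1}]$ and $x_0=1$. We construct a surjection $\bT\to B\otimes R$ which sends the $\te_i$, $\tf_i$, $1_\la$ into $B$.

In $\fH[x_1,\dots,x_k]$ put $u'_\al=\sum_{j=0}^kx_j\tu_{\al-j\dt}$. These elements satisfy the identities of Lemma \ref{rec}(1), because the coefficient there is unchanged by $\al\mapsto\al-j\dt$. Define $h'_d$ and $z'_m$ from the $u'_\al$ by \eqref{H} and \eqref{Newton}. Give $x_j$ the degree $j\dt$, complete with respect to the grading, and use the product $\diamond$. Put $\mathcal E(y)=\sum_\al(-y)^{|\al|}\tu_\al$. Formula \eqref{H} says that $\sum_dh_d=\mathcal E(1)^{-1}$. Formula \eqref{Newton} then says that $1+(1-q)\sum_mz_m$ is the part of $\mathcal E(1)^{-1}\diamond\mathcal E(q)$ with degrees in $\N\dt$. Replacing $\tu_\al$ by $u'_\al$ multiplies $\mathcal E(y)$ by $\xi(y)=\sum_j(-y)^{jn}x_j$. Hence
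$$1+(1-q)\sum_mz'_m=\frac{\xi(q)}{\xi(1)}\Big(1+(1-q)\sum_mz_m\Big).$$
So $z'_m$ and its image in $B\otimes R$ are central. By \eqref{r1}--\eqref{r3}, the substitution $\te_i\mapsto E_i$, $\tz_m\mapsto z'_m$ sends $\ttu_\al$ to $u'_\al$.

Now consider the assignment
$$\te_i\mapsto E_i,\quad\tf_i\mapsto F_i,\quad1_\la\mapsto1_{\la-k\dt},\quad\tz_m\mapsto\zeta_l(z'_m),\quad\tty\mapsto(x_k\rho)^{-n}.$$
Relations (R1)--(R5) are clearly respected. So is (R6), since $1_{\la-k\dt}=0$ when $\min\la<k$. By \eqref{zeta}, the element $\sum_\la1_\la\ttu_\la$ goes to $x_k\rho$, which gives (R7). The image of the resulting homomorphism contains $B$ and $x_k^{-n}$. It also contains $x_m$, the image of $\ttu_{m\dt}$, for $1\le m\le k$. So the homomorphism is onto.

Let $\bar B$ be a simple quotient ring of $B$, and let the field $L$ be its center. Then $\bar B\otimes R$ has center $R_L=L[x_1,\dots,x_{k-1},x_k^{\pm1}]$. By Theorem \ref{main} and the hypothesis, $\bar B\otimes R=\bar B\otimes_LR_L$ is generated by $\bar B$ and $N$ elements of $R_L$. These elements therefore generate $R_L$ over $L$. But $R_L$ has transcendence degree $k$, and it is not a polynomial ring because $x_k$ is a nonconstant unit. Hence $N\ge k+1$.
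\end{proof}

\end{document}
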